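\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bdry}{\partial}

\begin{document}

\title{The Strong Slope Conjecture for twisted Mazur doubles and adequately wrapped satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker, Motegi and Takata showed that the Strong Slope Conjecture passes from a knot to its Mazur double, assuming that the degree of the colored Jones polynomial has period at most $2$, a non-positive linear term, and Jones slopes at least $-1$. For the residue classes of colors on which the degree is largest, we prove this with no assumption on the slopes or the linear term, and we allow twisting. The assumption on the period is reduced to a congruence modulo $3$. That congruence cannot be dropped: there are knots of period $3$ which satisfy the Strong Slope Conjecture while their Mazur doubles do not. For companions with positive Jones slope, we extend the theorem from the Mazur pattern to every adequately wrapped pattern.
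\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a knot $K\subset S^3$ with exterior $E(K)$, write $J_{K,n}(q)$ for its colored Jones polynomial, normalized so that the unknot has the value $[n]=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$. This sequence is $q$--holonomic \cite{GL}. Hence for large $n$ its maximum degree $d_+[J_{K,n}]$ agrees with
\[
\delta_K(n)=a(n)n^2+b(n)n+c(n),
\]
where $a,b,c$ are periodic and rational valued \cite{G2}. Their least common period is the \emph{period} of $K$, and the numbers $4a(n)$ are its \emph{Jones slopes}.

As in \cite{BMT}, an \emph{essential} surface may be disconnected; its components must be orientable, incompressible and $\bdry$--incompressible. The number of \emph{sheets} of a surface on a boundary torus is the intersection number of its boundary with a meridian. If $S\subset E(K)$ has $\beta>0$ sheets, put $e(S)=\chi(S)/\beta$. We say that $K$ satisfies $SS(n)$ if $E(K)$ contains an essential surface $S$ with boundary slope $4a(n)$ and $e(S)=2b(n)$. Kalfagianni and Tran refined Garoufalidis' Slope Conjecture \cite{G1} as follows; we use the formulation of \cite{BMT}.

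\begin{conjecture}[\textbf{Strong Slope Conjecture} \cite{KT}]
For each Jones slope $s$ of a knot $K$, there is an $n$ with $4a(n)=s$ such that $K$ satisfies $SS(n)$.
\end{conjecture}

This holds for torus knots and adequate knots \cite{G1,FKP,KT}. Under various hypotheses it is inherited by cables and connected sums \cite{KT,BMT2}, and by twisted generalized Whitehead doubles \cite{BMT1}. Our starting point is \cite[Theorem~1.5(2)]{BMT}, which asserts that it is inherited by the Mazur double $M(K)$ when
\begin{enumerate}
\item[(i)] the period of $K$ is at most $2$,
\item[(ii)] $b(n)\le 0$ and $(a(n),b(n))\ne(0,0)$ for all $n$, and
\item[(iii)] $a(n)\ge-\frac14$ for all $n$.
\end{enumerate}
According to \cite[Addendum~6.2]{BMT}, condition (iii) is a real obstruction to building the required surface for $M(K)$ from one for $K$. We will see that it is not, and that the real obstruction lies in (i).

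\subsection{Main results}
Let $P$ be a knot in a standard solid torus $V$ with meridian $\mu_V$ and longitude $\lambda_V$. For $\tau\in\Z$, the satellite $P_\tau(K)$ is the image of $P$ under an orientation preserving embedding $V\to N(K)$ with $\mu_V\mapsto\mu_K$ and $\lambda_V\mapsto\lambda_K+\tau\mu_K$. We omit $\tau$ when it is $0$. The Mazur pattern, with the chirality used in \cite{BMT}, is denoted by $M$.

\begin{definition}
A positive integer $m$ is a \emph{peak} of $K$ if $(a(m),b(m))\ge(a(n),b(n))$ in the lexicographic order for all $n\equiv m\pmod 2$.
\end{definition}

Every knot has peaks of both parities. If the period is at most $2$, every $m$ is a peak.

\begin{theorem}[Twisted Mazur doubles]\label{thm:mazur}
Let $K$ be a nontrivial knot which satisfies $SS(m)$ at a peak $m$. Let $\tau$ be an integer which is not the boundary slope of an essential annulus in $E(K)$. If $4a(m)>\tau$, assume that $m\equiv1\pmod 3$. Then $M_\tau(K)$ satisfies $SS(m')$ at each of its peaks $m'\equiv m\pmod 2$.
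\end{theorem}

The condition on $\tau$ excludes only the cabling slope of a cable or torus knot, so $\tau=0$ is always allowed. The congruence can be arranged whenever the period is prime to $3$, by adding an even multiple of the period to $m$. Conditions (ii) and (iii) do not appear. For $4a(m)-\tau<-1$ the proof requires a correction to the degree formula of \cite{BMT}; see Remark~\ref{rem:correction}. This range occurs for every $K$ once $\tau$ is large.

One would like to remove the congruence too, and to say that Mazur doubling always preserves the Strong Slope Conjecture. This is false, already for the first period not covered by (i).

\begin{theorem}[Period three]\label{thm:three}
Let $p\ge3$ be odd and let $K=M_{2p+2}(T_{2,p})$, where $T_{2,p}$ is the positive torus knot. Then $K$ has period $3$ and a single Jones slope, and it satisfies {\rm(ii)} and {\rm(iii)}. It satisfies $SS(m)$ at all of its peaks, and hence the Strong Slope Conjecture. Its Mazur double $M(K)$ does not satisfy $SS(n)$ for any $n$.
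\end{theorem}

\subsection{Adequately wrapped patterns}
When $4a(m)>\tau$, only one feature of the Mazur pattern matters. Up to conventions, the following notion is due to Hoste and Przytycki \cite{HP}.

\begin{definition}
A pattern is \emph{adequately wrapped of width $w\ge2$} if it has a diagram $D$ in the annulus such that $D$ meets some radial arc in $w$ points, the all-$B$ state of $D$ has $w$ essential circles, and no crossing joins a circle of this state to itself.
\end{definition}

We write $c(D)$ for the number of crossings, $c_+$ for the number of positive crossings, and $\nu$ for the number of trivial circles in the all-$B$ state. Put $h=\nu-c(D)$.

\begin{example}
On $w$ horizontal strands, compose any sequence of negative braid generators and of clasps between adjacent strands. Choose each clasp so that its $B$--resolution is two horizontal strands with a small circle between them. If the closure is a knot, it is adequately wrapped. The Mazur pattern consists of one generator and one clasp, and has $w=3$, $c_+=0$ and $h=-2$; compare the end of \cite[Section~8]{BMT}. Also, every closed braid pattern becomes adequately wrapped after adding enough negative full twists.
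\end{example}

\begin{theorem}[Adequately wrapped satellites]\label{thm:wrapped}
Let $P$ be adequately wrapped of width $w$. Let $K$ be a nontrivial knot which satisfies $SS(m)$, where $m=wn_0+1$, and let $\tau<4a(m)$ be an integer.
\begin{enumerate}
\item If $m$ is a peak of $K$, then $n_0+1$ is a peak of $P_\tau(K)$, and $P_\tau(K)$ satisfies $SS(n_0+1)$.
\item If $a$ is constant and $\max b-\min b<4a-\tau$, then $P_\tau(K)$ has a single Jones slope and satisfies $SS(n_0+1)$. In particular, it satisfies the Strong Slope Conjecture.
\end{enumerate}
\end{theorem}

The bound on the oscillation of $b$ in (2) is modeled on a condition used for cables in \cite{KT2}.

\begin{corollary}\label{cor:class}
Let $\mathcal C$ be the class of nontrivial knots, of any period, which satisfy $SS(1)$ and have $a$ constant and $\max b-\min b<4a$. If $K\in\mathcal C$ and $P$ is adequately wrapped, then $P(K)\in\mathcal C$. Hence all iterated satellites of $K$ with such patterns satisfy the Strong Slope Conjecture.
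\end{corollary}

The class $\mathcal C$ contains the positive torus knots and the $B$--adequate knots with nonzero Jones slope. By the computations recorded in \cite{KT,KT2,KL}, it also contains the period three knots $8_{20}$, $9_{43}$ and $9_{44}$.

\begin{remark}
Theorem~\ref{thm:mazur} concerns the largest Jones slope of $M_\tau(K)$ in each parity. When the period of $K$ is at most $2$ and $4a(m)-\tau>-1$, there is no other Jones slope in that parity (Remark~\ref{rem:all}). In general we do not rule out smaller Jones slopes on residue classes that are not peaks. As noted in \cite{BMT}, no knot with two Jones slopes is known. We also leave open whether a Jones slope can be negative \cite[Question~1.6]{BMT}.
\end{remark}

\section{Colored Jones polynomials of satellites and preliminary degree computations}

\subsection{Notation}
Put $v=q^{-1}$. We expand everything in increasing, possibly fractional, powers of $v$, so $d_+$ is minus the $v$--adic valuation. The symbol $O(v^N)$ denotes a series of valuation at least $N$. Set
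\[
Q_{\sigma,x}(n)=\frac{\sigma}{4}n(n+2)+\frac x2 n .
\]
Then $\delta_K(n+1)=Q_{4a(n+1),\,2b(n+1)}(n)+O(1)$.

Suppose that $P$ has winding number $\omega$ and meets a meridian disk in $w$ points. Give $P$ the zero framing and color it with the $n$th Jones--Wenzl idempotent. In the Kauffman bracket skein module of $V$, the result is a combination of the cores colored $l$, where $0\le l\le wn$ and $l\equiv wn\pmod 2$. Call the coefficients $C_{n,l}$. A sign depending only on $n$ will never matter. We have
\begin{equation}\label{eq:sat}
J_{P_\tau(K),n+1}=\pm q^{\tau\omega^2n(n+2)/4}Z(n),\qquad
Z(n)=\sum_l C_{n,l}\,f(l),\qquad f(l)=q^{-\tau l(l+2)/4}J_{K,l+1}.
\end{equation}
We write $d(l)=d_+[f(l)]$.

\subsection{The coefficients of an adequately wrapped pattern}

\begin{lemma}\label{lem:wrapped}
If $P$ is adequately wrapped, then $d_+[C_{n,l}]\le Q_{2c_+,h}(n)$, with equality for $l=wn$.
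\end{lemma}

\begin{proof}
This is the usual adequacy argument, carried out in the annulus as in \cite{HP}. The $n$--parallel $D^n$ is again $B$--adequate \cite[Chapter~5]{Li}. Its all-$B$ state has $wn$ essential circles and $\nu n$ trivial circles. Let $z$ denote the core of the annulus. A state with $i$ $A$--resolutions and $\nu'$ trivial circles contributes a power of $z$, at most the $(wn)$th, times a coefficient of degree $(c(D)n^2-2i+2\nu')/4$. Changing one resolution changes $\nu'$ by at most one, so this degree is at most $(c(D)n^2+2\nu n)/4$.

If equality holds, each of the $i$ changes increases $\nu'$. Such a change either splits a trivial circle off some circle, or merges two essential circles. By adequacy the first change is of the second kind. So for $i>0$ the state has fewer than $wn$ essential circles, and the coefficient of $z^{wn}$ attains the bound.

The colored knot is $D^n$ plus an integer combination of smaller parallels. These obey the same bound and do not involve $z^{wn}$. The change of basis from powers of $z$ to colored cores is unitriangular over $\Z$. Finally, correcting the framing adds $(2c_+-c(D))n(n+2)/4$ to the degree, which gives $Q_{2c_+,h}(n)$.
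\end{proof}

\subsection{The coefficients of the Mazur pattern}
In the notation of Masbaum and Vogel \cite{MV}, the formula of \cite[Proposition~2.4]{BMT} reads
\begin{equation}\label{eq:BMT}
C_{n,l}=\pm q^{-\frac34n(n+2)}\sum_{k,j}\frac{\delta(2j;n,n)^2}{\delta(2k;n,n)}\,
\frac{\langle2k\rangle\langle2j\rangle\,T_j(n)\,T_j(l)}{\langle n,n,2j\rangle\langle2k,2k,2j\rangle},
\qquad
T_j(l)=\frac{\left\langle\begin{smallmatrix}2k&2k&2j\\ n&n&l\end{smallmatrix}\right\rangle}{\langle2k,n,l\rangle}.
\end{equation}
Here $\langle 2k\rangle=[2k+1]$ and $\delta(2k;n,n)=(-1)^{n+k}q^{n(n+2)/4-k(k+1)/2}$. The range of summation is
\[
\tfrac12|n-l|\le k\le\kappa:=\min\{n,\tfrac12(n+l)\},\qquad 0\le j\le\min\{n,2k\}.
\]

We need more than the leading term, so we make \eqref{eq:BMT} explicit. Put $[y]_i=[y][y-1]\cdots[y-i+1]$ and $g=k+\frac12(n-l)$. The formulas of \cite{MV} for the theta and tetrahedral symbols give
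\begin{align*}
\langle y,y,2j\rangle&=(-1)^{y+j}\frac{[y+1]\,[y+j+1]_j\,[j]!^2}{[y]_j\,[2j]!},\\
T_j(l)&=\frac{[j]!^2}{[2j]!\,[n]_j[2k]_j}\sum_{i+u=j}(-1)^i\Big(\frac{[j]_u}{[u]_u}\Big)^2[n+2k-g+i+1]_i\,[g]_i\,[n-g]_u\,[2k-g]_u .
\end{align*}
Now let $\{y\}_i=(1-v^y)(1-v^{y-1})\cdots(1-v^{y-i+1})$, so that $[y]_i=q^{i(2y-i-1)/4}\{y\}_i/(1-v)^i$. Substituting, and fixing the overall sign, we obtain
\begin{equation}\label{eq:C}
C_{n,l}=\frac{q^{-n}}{1-v^{n+1}}\sum_k(-1)^{n-k}q^{(k(k+1)-n(n+1))/2}\,W_k,
\end{equation}
where
\begin{align*}
W_k&=\sum_j\big(v^{j^2}-v^{(j+1)^2}\big)\frac{p_j(k)\,p_j(g)}{\{n+j+1\}_j\{n\}_j\{2k+j+1\}_j\{2k\}_j},\\
p_j(y)&=\sum_{i+u=j}(-1)^uv^{u(y-i)+u(u+1)/2}\Big(\frac{\{j\}_u}{\{u\}_u}\Big)^2\{n+2k-y+i+1\}_i\{y\}_i\{n-y\}_u\{2k-y\}_u .
\end{align*}
For instance, $C_{1,1}=v-v^2+v^3$ and $C_{1,3}=v-v^2$.

\begin{lemma}\label{lem:mazur}
For the Mazur pattern the following hold.
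\begin{enumerate}
\item The degree of $C_{n,l}$ is $E_{n,l}:=-n+\frac12\big(\kappa(\kappa+1)-n(n+1)\big)$.
\item There is a fixed series $\xi\in1+v\Z[[v]]$ such that, for all large $n$ and $1\le l\le n$,
\[
C_{n,l}=(-1)^{n-\kappa}q^{E_{n,l}}\big(1-\xi v^\kappa+O(v^{3n/4})\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nonzero term of $p_j(y)$ has $i\le y$, so $p_j(k)$ and $p_j(g)$ lie in $\Z[v]$. The denominators in $W_k$ have constant term $1$. Hence $W_k=1+O(v)$, and the term $k=\kappa$ dominates \eqref{eq:C}.

(2) We work modulo $O(v^{3n/4})$, and note that $\kappa\ge n/2$. Relative to the term $k=\kappa$, the term $k=\kappa-1$ has weight $-v^\kappa$; it is present because $l\ge1$. The terms with smaller $k$ have weight $O(v^{2\kappa-1})$ and may be dropped. So may the terms with $j>\sqrt n$.

In the remaining terms $g\ge n-1$, so $p_j(g)$ and the denominators are congruent to $1$. In $p_j(k)$ only $u=0$ and $u=1$ survive, and they give
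\[
p_j(k)\equiv1-v^{k-j+1}\frac{1-v^j}{1-v}-v^{k-j+2}\Big(\frac{1-v^j}{1-v}\Big)^2
=1-v^{k-j+1}\frac{(1-v^j)(1-v^{j+1})}{(1-v)^2}.
\]
Since $\sum_{j\ge0}(v^{j^2}-v^{(j+1)^2})=1$, we get $W_k\equiv1-\eta v^k$, where
\[
\eta=\sum_{j\ge1}v^{j^2-j+1}\frac{(1-v^{2j+1})(1-v^j)(1-v^{j+1})}{(1-v)^2}\in v\Z[[v]].
\]
Thus $W_\kappa-v^\kappa W_{\kappa-1}\equiv1-(1+\eta)v^\kappa$, and we take $\xi=1+\eta$.
\end{proof}

\section{The maximum degree of a satellite}

Let $m$ be a peak of $K$ and put
\[
\sigma=4a(m)-\tau,\qquad x=2b(m),\qquad Q=Q_{\sigma,x}.
\]
Call $l\equiv m-1\pmod2$ \emph{good} if $l+1$ is a peak. The good $l$ contain an infinite arithmetic progression. For all $l\equiv m-1\pmod 2$ we have
\begin{equation}\label{eq:peak}
d(l)\le Q(l)+O(1),\qquad\text{and}\qquad d(l)=Q(l)+O(1)\ \text{ if $l$ is good}.
\end{equation}

\subsection{Adequately wrapped satellites}

\begin{proposition}\label{prop:degwrapped}
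Let $P$ be adequately wrapped and $\sigma>0$. Put $r=2c_++w^2\sigma$ and $y=h-w(w-1)\sigma+wx$.
\begin{enumerate}
\item If $wn\equiv m-1\pmod2$, then $d_+[Z(n)]\le Q_{r,y}(n)+O(1)$, with equality when $wn$ is good.
\item If $a$ is constant and $\max b-\min b<\sigma$, then equality holds for all $n$, with $x$ replaced by $2b(wn+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $Q_{2c_+,h}(n)+Q(wn)=Q_{r,y}(n)$. Since $Q$ is convex, for large $n$ and $0\le l\le wn-2$,
\[
Q(l)\le Q(wn-2)=Q(wn)-\sigma wn-x .
\]
With Lemma~\ref{lem:wrapped} and \eqref{eq:peak}, this gives the upper bound in (1). It also shows that the term $l=wn$ dominates \eqref{eq:sat} when $wn$ is good.

For (2), apply the same estimate to $Q^+=Q_{\sigma,2\max b}$. It gives $d(l)\le Q^+(wn)-\sigma wn+O(1)$ for $l\le wn-2$. On the other hand, $d(wn)\ge Q^+(wn)-(\max b-\min b)wn-O(1)$. So the term $l=wn$ dominates for all large $n$.
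\end{proof}

\subsection{Mazur doubles with $\sigma\le0$}

\begin{proposition}\label{prop:degmazur}
Let $P=M$. Assume that $\sigma<0$, or that $\sigma=0$ and $x<0$. Put
\[
(r,y)=\begin{cases}
(\sigma,\ x-2)&\text{if }-1\le\sigma\le0,\\[2pt]
\big(\frac{\rho-3}{2},\ \rho x-\frac{\rho+3}{2}\big)&\text{if }\sigma<-1,\text{ where }\rho=-\frac1{2\sigma+1}\in(0,1).
\end{cases}
\]
For $n\equiv m-1\pmod2$ we have $d_+[Z(n)]\le Q_{r,y}(n)+O(1)$, and equality holds along an infinite set of such $n$.
\end{proposition}

At $\sigma=-1$ the leading terms of \eqref{eq:sat} can cancel for every $n$. We control this through the partial theta function
\[
\Theta(z)=\sum_{u\ge0}(-1)^uv^{u(u-1)/2}z^u .
\]
The next lemma is close to Kostov's theorem that the zero set of $\Theta$ is connected \cite{Ko}. We give a direct proof.

\begin{lemma}\label{lem:theta}
No zero of $\Theta$ in an algebraic closure of $\Q((v))$ is algebraic over $\Q(v)$.
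\end{lemma}

\begin{proof}
The Newton polygon shows that $\Theta(z)=\prod_{i\ge0}(1-\eta_iz)$, where $\eta_i$ has valuation $i$. Moreover $v^{i(i+1)/2}\Theta(v^{-i}z)\equiv\pm z^i(1-z)\pmod v$, so Hensel's lemma gives $\eta_i\in v^i\Z[[v]]$.

Suppose that some $\eta_i$ is algebraic. It then converges near $v=0$. Continue it analytically along all paths in the disk $|v|<1$ that avoid its finitely many singular points. The reciprocal of every branch so obtained is a zero of $\Theta$. Since $\Theta\ne0$ for $|v|<1$ and $|z|<\frac12$, all these branches are bounded by $2$. Near $v=0$ they are Puiseux series whose reciprocals are formal zeros of $\Theta$. Hence they are the $\eta_i$ with $i$ in a finite nonempty set $I$.

The coefficients of $\prod_{i\in I}(1-\eta_iz)$ are single valued and bounded, so they are holomorphic in $|v|<1$. Their Taylor coefficients are integers. By Parseval's identity they are polynomials in $v$. Write
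\[
\sum_uG_uz^u=\frac{\Theta(z)}{\prod_{i\in I}(1-\eta_iz)}=\prod_{i\notin I}(1-\eta_iz).
\]
The middle expression shows that $G_u\in\Z[v]$ has degree at most $\max_{0\le i\le u}\{i(i-1)/2+C(u-i)\}$ for a constant $C$. For large $u$ this maximum is $u(u-1)/2$. The last expression shows that $G_u\neq0$, and that its valuation is the sum of the $u$ smallest non-negative integers outside $I$. For large $u$ this exceeds $u(u-1)/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degmazur}]
Throughout, $n$ is large and $n\equiv l\equiv m-1\pmod2$. Put $\Phi_n(l)=E_{n,l}+Q(l)$. By Lemma~\ref{lem:mazur}(1) and \eqref{eq:peak}, the $l$th term of $Z(n)$ has degree $E_{n,l}+d(l)\le\Phi_n(l)+O(1)$, with equality for good $l$.

For $l\ge n$ we have $E_{n,l}=-n$. So $\Phi_n$ decreases on $[n,3n]$, and $\Phi_n(n)=Q_{\sigma,x-2}(n)$. For $0\le u\le n/2$,
\begin{equation}\label{eq:Phi}
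\Phi_n(n-2u)-\Phi_n(n)=-(1+\sigma)un+(\sigma+\tfrac12)u(u-1)-xu .
\end{equation}

\smallskip\noindent
\textbf{Case 1. $-1<\sigma\le0$.}
Divided by $u$, the right side of \eqref{eq:Phi} is affine in $u$. Its values at $u=1$ and $u=n/2$ are $-(1+\sigma)n+O(1)$ and $-(3+2\sigma)n/4+O(1)$. Hence there is $\varepsilon>0$ with $\Phi_n(l)\le\Phi_n(n)-\varepsilon n$ for all $l<n$. This proves the upper bound.

Take a large good $l_0$. Since $d(l)\to-\infty$, there is a largest $n\ge l_0$ at which $d$ attains its maximum over $[l_0,\infty)$. Then $d(n)>d(l)$ for all $l>n$, and $d(n)\ge d(l_0)\ge Q(n)-O(1)$. So the term $l=n$ dominates $Z(n)$, and equality holds for this $n$.

\smallskip\noindent
\textbf{Case 2. $\sigma<-1$.}
On $[0,n]$ the function $\Phi_n$ is a concave quadratic. In terms of $\kappa=(n+l)/2$, its vertex is at
\begin{equation}\label{eq:vertex}
\kappa_0=\frac{\sigma n-x}{2\sigma+1}-\frac12,
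\end{equation}
that is, at $l=\rho n+O(1)$. Substitution gives $\Phi_n(\rho n)=Q_{r,y}(n)$, which proves the upper bound. There is a good $l$ within bounded distance of $\rho n$. Hence the maximum of $E_{n,l}+d(l)$ is $Q_{r,y}(n)+O(1)$, and every maximizer is $\rho n+O(1)$. It suffices to show that the maximizer is unique for infinitely many $n$.

For $l\le n$, the quantity $E_{n,l}+d(l)$ is the sum of $nl/4$, a function of $l$, and a function of $n$. Let $l$ be a maximizer for $n$ and $l'$ a maximizer for $n+2$. Adding the two inequalities that compare them gives $l'\ge l$. If there were two maximizers for every large $n$, the smallest maximizer would therefore grow by at least $2$ whenever $n$ grows by $2$. This contradicts $\rho<1$.

\smallskip\noindent
\textbf{Case 3. $\sigma=-1$.}
The right side of \eqref{eq:Phi} is $-u(u-1)/2-xu$, and the upper bound follows. Put $t(l)=q^{-Q(l)}f(l)$, with $t(l)=0$ for $l<0$. For a suitable $N$ this is a sequence in $\mathbb K=\Q((v^{1/N}))$, and its valuations are bounded below. Call such a sequence \emph{small} if its $n$th term is $O(v^{\varepsilon n})$ for some $\varepsilon>0$ and all large $n$. By \eqref{eq:peak}, $t$ is not small.

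Let $(Ut)(n)=t(n-2)$. Entire power series in $U$ over $\mathbb K$ act on these sequences and preserve smallness. The terms of $q^{-\Phi_n(n)}Z(n)$ with $l>n$ or $l=0$ have a small sum. So Lemma~\ref{lem:mazur}(2) gives
\begin{equation}\label{eq:conv}
q^{-\Phi_n(n)}Z(n)=\big(\Theta(v^xU)t\big)(n)+(\text{a small sequence}).
\end{equation}

By $q$--holonomicity, the even shifts of $J_{K,n}$ satisfy a nontrivial linear relation for large $n$, with coefficients polynomial in $q^{1/2}$ and $q^{n/2}$. Hence the sequences $U^it$ satisfy a nontrivial relation whose coefficients are finite $\Q(v^{1/N})$--combinations of powers $q^{\alpha n}$, $\alpha\in\Q$. Divide it by the largest such power that occurs. We obtain a nonzero polynomial $R\in\Q(v^{1/N})[z]$ such that $R(U)t$ is small.

Divide with remainder: $\Theta(v^xz)=G(z)R(z)+R_0(z)$, with $G$ entire and $R_0\in\mathbb K[z]$. By Lemma~\ref{lem:theta}, $R$ and $R_0$ are coprime. If \eqref{eq:conv} were small, then $R_0(U)t$ would be small, and B\'ezout's identity would make $t$ small. Thus \eqref{eq:conv} is not small.

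Finally, $d_+[Z(n)]-\Phi_n(n)$ is eventually a quasi-polynomial, and it is bounded above. If it were unbounded on every residue class, \eqref{eq:conv} would be small. So it is bounded on some residue class.
\end{proof}

\begin{remark}\label{rem:all}
Suppose that the period of $K$ is at most $2$. Then every $l\equiv m-1\pmod 2$ is good, and $d(l)-Q(l)$ is eventually constant. If $\sigma>-1$, the proofs above give equality for all large $n$ of the given parity. If $\sigma<-1$, they give equality for all such $n$ with $(\sigma n-x)/(2\sigma+1)\notin\Z$, by \eqref{eq:vertex}.
\end{remark}

\begin{remark}\label{rem:correction}
In \cite[Propositions~3.1 and 3.2]{BMT} the pair $(\sigma,x-2)$ is given for all $\sigma\le0$. The proof there maximizes over $k$ by setting $k=n$, which is not an admissible color when $l<n$. The omitted terms are harmless for $\sigma>-1$, but they contribute at $\sigma=-1$ and dominate for $\sigma<-1$. This accounts for the mismatch of Euler characteristics found in \cite[Addendum~6.2]{BMT}.
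\end{remark}

\section{Slopes and Euler characteristics of surfaces in pattern exteriors}

Let $X=V-\operatorname{int}N(P)$. For a surface $S_1\subset X$, write $\sigma$ for its slope on $\bdry V$ with respect to $(\mu_V,\lambda_V)$, and $r$ for its slope on $\bdry N(P)$. Let it have $\beta$ sheets on $\bdry N(P)$ and $\rho\beta$ sheets on $\bdry V$.

\subsection{Gluing}\label{sec:glue}
We recall a standard construction; see \cite[Sections~5 and 6]{BMT}. Suppose that $K$ is nontrivial and that $P$ lies in no ball in $V$, so the companion torus is incompressible. Let $S_1\subset X$ and $S_0\subset E(K)$ be essential, where $S_0$ has slope $\sigma+\tau$. Glue suitable numbers of parallel copies of $S_0$ and $S_1$, and take the frontier of a regular neighborhood. The result is an essential surface $S\subset E(P_\tau(K))$. Since the Euler characteristic is additive,
\begin{equation}\label{eq:glue}
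S\text{ has slope }r+\tau\omega^2,\qquad e(S)=\frac{\chi(S_1)}\beta+\rho\,e(S_0).
\end{equation}
Conversely, an essential surface $S$ that meets the companion torus minimally is cut by it into essential surfaces $S_0$ and $S_1$, and \eqref{eq:glue} applies to them.

\subsection{Adequately wrapped patterns}
An adequately wrapped pattern lies in no ball, because $C_{1,w}\ne0$. In particular $X$ is irreducible.

\begin{proposition}\label{prop:surf}
Let $P$ be adequately wrapped. For every rational $\sigma>0$, there is an essential surface in $X$ with slope $\sigma$ on $\bdry V$ and
\[
r=2c_++w^2\sigma,\qquad\rho=w,\qquad\chi/\beta=h-w(w-1)\sigma .
\]
\end{proposition}

\begin{proof}
Regard $V$ as the thickened annulus. Cap the trivial circles of the all-$B$ state by disks below the diagram. Join each essential circle to the bottom of $V$ by a vertical annulus, and add a half-twisted band at each crossing. This gives a connected surface $F\subset X$ with $\chi(F)=h$, which meets $\bdry V$ in $w$ longitudes. Capping these off outside $V$ gives the $B$--state surface of $D$. So $F$ has slope $2c_+$ on $\bdry N(P)$ \cite{FKP}.

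Let $\Delta$ be the meridian disk over the given radial arc, and put $\Sigma=\Delta\cap X$. Then $\chi(\Sigma)=1-w$, and $\Gamma=F\cap\Sigma$ consists of $w$ arcs joining the punctures to $\bdry\Delta$. Smooth $F\cup\Sigma$ along $\Gamma$ to a branched surface $\mathcal B$. At each arc, choose the smoothing that spirals right-handedly on $\bdry V$. It then also spirals right-handedly around the strand of $P$ at the other end of the arc.

Let $S$ be the surface carried by $\mathcal B$ with weight $\beta$ on $F$ and weight $k$ on $\Sigma$. It has $w\beta$ sheets on $\bdry V$, and
\[
\text{slope }\frac{k}{w\beta}\text{ on }\bdry V,\qquad
\text{slope }2c_++\frac{wk}\beta\text{ on }\bdry N(P),\qquad
\chi(S)=\beta h+k(1-w).
\]
Choose even positive weights with $k/\beta=w\sigma$. Then $S$ is orientable and has the required invariants. It remains to prove that $S$ is essential.

Let $Y$ be the closure of the complement in $X$ of a fibered neighborhood of $\mathcal B$. It is a copy of $X$ cut along $F\cup\Sigma$. Its frontier consists of a horizontal part $\bdry_hY$ and $2w$ vertical rectangles, two for each arc of $\Gamma$. Each rectangle has one vertical side on $\bdry V$ and one on $\bdry N(P)$. A \emph{monogon} is a disk whose boundary is the union of a vertical arc in a rectangle and an arc in the horizontal boundary.

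\begin{claim}
Each component of $\bdry_hY$ is $\pi_1$--injective in $Y$, and $Y$ contains no monogon.
\end{claim}

\begin{proof}
We find $Y$ inside the complement of a state surface. Identify $\Delta$ with the unit disk so that the punctures are the roots of $z^w=\frac12$ and $\Gamma$ is radial. Cut $(V,P)$ along $\Delta$ and insert the braid
\[
z^w=\tfrac12e^{-2\pi it},\qquad0\le t\le1,
\]
to obtain a link $L\subset V\subset S^3$. In the diagram, one outer strand of this braid crosses over the other $w-1$, and the crossings are negative braid generators. Their $B$--resolutions join distinct essential circles. So the new diagram is connected and $B$--adequate. Let $F'$ be its $B$--state surface. By Ozawa's theorem \cite{Oz}, the frontier $\widetilde F'$ of a neighborhood of $F'$ is incompressible and $\bdry$--incompressible in $E(L)$.

The part of $F'$ in $\Delta\times[0,1]$ consists of $w$ vertical sheets joined in a row by $w-1$ bands, so it is a disk. The surface
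\[
H=\{(z,t): z^w-\tfrac12e^{-2\pi it}\in[0,\infty)\}
\]
consists of $w$ sheets joined at a single saddle $(0,\frac12)$, so it is also a disk. These two disks meet $\bdry(\Delta\times[0,1])$ in isotopic arcs. They induce the same framing on each strand, because the meridians of the strands are independent in the homology of the braid exterior. Hence their boundaries are isotopic in the boundary of the braid exterior, and so are the disks. We may therefore replace this part of $F'$ by $H$.

In the rotating coordinate $\zeta=ze^{2\pi it/w}$ the braid is trivial, and $H$ is given by $\arg(\zeta^w-\frac12)=2\pi t$. This is the right-handed smoothing of $\Gamma\times[0,1]$ with one copy of $\Sigma$. So $V-\operatorname{int}N(L)$ is $X$ cut along $\Sigma$ and reglued by a rotation, which preserves $\Gamma$ and the smoothing rule. The branched surface obtained from $F\cup\Sigma$ in the reglued manifold still has complement $Y$, and it carries $F'\cap V$ with both weights equal to $1$. Thus $V-\operatorname{int}N(L)$ cut along $F'$ is $Y$ with its rectangles identified in pairs.

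It follows that $\bdry_hY$ is obtained from $\widetilde F'$ by deleting the $2w$ disks outside $V$, and cutting along arcs which join each of these disks to $\bdry\widetilde F'$. No complementary region is a disk in the interior of $\widetilde F'$. So the components of $\bdry_hY$ are $\pi_1$--injective in $\widetilde F'$, hence in $E(L)$, and hence in $Y$.

Given a monogon in $Y$, slide its vertical arc along the rectangle onto $\bdry N(L)$. There the arc leaves $\bdry F'$ on one side and returns on the other, since the two strands of $\bdry F'$ that it joins run in the same direction along $L$. So it joins distinct components of $\bdry\widetilde F'$. The monogon has become a $\bdry$--compressing disk for $\widetilde F'$, which is impossible.
\end{proof}

We finish with the argument of Floyd and Oertel \cite{FO}. The manifold $X$ cut along $S$ is the union of $Y$ and an $I$--bundle, glued along the rectangles. Suppose that $S$ has a compressing disk, and choose one that meets the rectangles minimally. By the usual surgeries, the intersection contains no circles, and no arcs with both ends on the same side of a rectangle.

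If the intersection is empty, the disk contradicts the $\pi_1$--injectivity of the horizontal boundary of $Y$ or of the $I$--bundle. Otherwise an outermost arc cuts off a monogon. By the claim it does not lie in $Y$. It does not lie in the $I$--bundle either, since a null-homotopic loop in the base lifts to a closed loop in the horizontal boundary. So $S$ is incompressible.

Every component of $S$ meets both boundary tori of $X$, so none is a boundary parallel annulus. As $X$ is irreducible and $\bdry X$ consists of tori, $S$ is also $\bdry$--incompressible.
\end{proof}

\subsection{The Mazur link}
For $P=M$, the manifold $X$ is the exterior of the two-bridge link $[2,1,4]$. The slope $\sigma$ on $\bdry V$ is the slope $1/\sigma$ on the link component that is the axis of $V$. Floyd and Hatcher \cite{FH} classified the incompressible, meridionally incompressible surfaces in two-bridge link exteriors, and Hoste and Shanahan \cite{HS} computed their slopes. The data for this link are in \cite[Table~4.1]{BMT}, whose names $\gamma_i$ we keep. In our coordinates the result is as follows.

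\begin{proposition}[\cite{FH,HS,BMT}]\label{prop:FH}
For every rational $t>0$, and also for $t=0$ in the row $\gamma_2$, there are essential surfaces in $X$ with the following invariants.
\[
\begin{array}{ccccc}
\toprule
&\sigma&r&\rho&\chi/\beta\\
\midrule
\gamma_1&t/3&3t&3&-2-2t\\
\gamma_2&-t&-t&1&-2\max\{1,t\}\\
\gamma_3&t/(1-2t)&t-2&|2t-1|&-1-t\\
\gamma_4&t&t&1&-2-2t\\
\bottomrule
\end{array}
\]
Conversely, let $S_1\subset X$ be essential with finite slope $r\notin\{0,-2,-5\}$. Then $S_1$ meets $\bdry V$. Either its invariants appear in the table, or $(1/\sigma,r)$ is, up to order, one of
\begin{equation}\label{eq:others}
(-3/t,\,-3t-2),\quad(-1/t-2,\,-t-4)\quad(t\ge1),\qquad(-4+u,\,-4-u)\quad(|u|\le1).
\end{equation}
\end{proposition}

Here $t$ is the number of sheets on the axis divided by $\beta$. The last family in \eqref{eq:others} contains the row $\gamma_7$ of \cite{BMT}, together with the extra surfaces that occur at $t=1$ \cite[Sections~2 and 3]{HS}. Meridional incompressibility need not be assumed in the converse. It is automatic when $S_1$ has non-meridional boundary on both link components. Otherwise, meridional compressions along the axis lead to a surface in the classification with $t=0$ and the same $r$, and these have $r\in\{0,-2,-5\}$.

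\section{The Strong Slope Conjecture for satellites}

\begin{proof}[Proof of Theorem~\ref{thm:wrapped}]
Put $\sigma=4a(m)-\tau>0$ and $x=2b(m)$, and let $S_0$ be a surface given by $SS(m)$. Glue it to the surface of Proposition~\ref{prop:surf}. By \eqref{eq:glue} we obtain an essential surface $S\subset E(P_\tau(K))$ with slope $r+\tau\omega^2$ and
\[
e(S)=h-w(w-1)\sigma+wx=y,
\]
where $r$ and $y$ are as in Proposition~\ref{prop:degwrapped}.

In case (1), that proposition and \eqref{eq:sat} show that the pair $(4a,2b)$ of $P_\tau(K)$ at $n+1$ is lexicographically at most $(r+\tau\omega^2,y)$ for all $n\equiv n_0\pmod2$. Equality holds on an arithmetic progression through $n_0$. So $n_0+1$ is a peak, and $S$ verifies $SS(n_0+1)$.

In case (2), the only Jones slope of $P_\tau(K)$ is $r+\tau\omega^2$, and $2b$ takes the value $y$ at $n_0+1$. Again $S$ verifies $SS(n_0+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
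Apply Theorem~\ref{thm:wrapped}(2) with $n_0=\tau=0$. By Proposition~\ref{prop:degwrapped}(2), the Jones slope is multiplied by at least $w^2$, while the oscillation of $b$ is multiplied by at most $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mazur}]
Put $\sigma=4a(m)-\tau$ and $x=2b(m)=e(S_0)$, where $S_0$ is given by $SS(m)$. Peaks of the same parity share the pair $(a,b)$, so it suffices to treat one peak of $M_\tau(K)$. If $\sigma>0$, write $m=3n_0+1$ and apply Theorem~\ref{thm:wrapped}(1), noting that $n_0+1\equiv m\pmod2$.

Let $\sigma\le0$. Since $K$ is nontrivial, $S_0$ has no disk components. So $x\le0$, and if $x=0$ then $S_0$ contains an essential annulus of slope $\sigma+\tau$. By the hypothesis on $\tau$, this does not happen when $\sigma=0$. Hence Proposition~\ref{prop:degmazur} applies. It shows that at the peaks of $M_\tau(K)$ with the parity of $m$, the pair $(4a,2b)$ equals $(r+\tau,y)$.

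If $-1\le\sigma\le0$, glue $S_0$ to the surface $\gamma_2$ with $t=-\sigma$, as in \cite{BMT}. By \eqref{eq:glue} the result has slope $\sigma+\tau=r+\tau$ and $e=x-2=y$.

If $\sigma<-1$, use instead the surface $\gamma_3$ with $t=\sigma/(2\sigma+1)=(1+\rho)/2$, where $\rho=-1/(2\sigma+1)$. Its slope on $\bdry V$ is $t/(1-2t)=\sigma$, and its ratio of sheets is $2t-1=\rho$. The glued surface has
\[
\text{slope }\ t-2+\tau=\frac{\rho-3}2+\tau=r+\tau,\qquad e=-1-t+\rho x=\rho x-\frac{\rho+3}2=y .\qedhere
\]
\end{proof}

\section{A companion of period three}

In this section we prove Theorem~\ref{thm:three}. Fix an odd $p\ge3$, and put
\[
\tau=2p+2,\qquad K=M_\tau(T_{2,p}),\qquad s=\tau-\tfrac43 .
\]
Cancellation of leading terms along an arithmetic progression of colors was studied in \cite{GV,LV}. For our $K$ it takes place at the colors $3n+1$, which are the ones that govern the degree for $M(K)$.

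\subsection{The degrees}

\begin{lemma}\label{lem:K}
The knot $K$ has period $3$ and the single Jones slope $s$. Moreover $2b(m)=-3$ if $m\equiv1\pmod3$, and $2b(m)=-\frac53$ otherwise.
\end{lemma}

\begin{proof}
Fusing the two strands of $T_{2,p}$ gives the standard formula
\[
J_{T_{2,p},l+1}=(-1)^lq^{pl(l+2)/2}\sum_{i=0}^l(-1)^iq^{-pi(i+1)/2}[2i+1].
\]
So in \eqref{eq:sat}, with companion $T_{2,p}$, we have $f(l)=(-1)^lq^{-l(l+2)/2}(A+O(v^{l^2}))$ for a fixed series $A=1+O(v)$. Thus $(\sigma,x)=(-2,0)$, and the $l$th term of $Z(n)$ has degree exactly $\Phi_n(l)$. For $l>n$ this is less than $-n^2/2$. For $l\le n$ it equals
\[
\phi(\kappa)=-\frac32(\kappa-\kappa_0)^2-\frac{n^2}3-\frac{3n}2+\frac38,
\qquad\text{where }\ \kappa=\frac{n+l}2,\quad\kappa_0=\frac{2n}3-\frac12 .
\]

Suppose $3\nmid n$. There is a unique integer nearest to $\kappa_0$, at distance $\frac16$. So for large $n$,
\[
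d_+[Z(n)]=\phi(\kappa_0)-\tfrac1{24}=Q_{-4/3,\,-5/3}(n)+\tfrac13 .
\]

Now suppose $3\mid n$, so that $\kappa_0\in\frac12+\Z$. The terms with $|\kappa-\kappa_0|>\sqrt n$ have degree less than $\phi(\kappa_0)-n$. Applying Lemma~\ref{lem:mazur}(2) to the others gives
\[
\pm Z(n)=A\sum_\kappa(-1)^\kappa q^{\phi(\kappa)}-A\xi\sum_\kappa(-1)^\kappa q^{\phi(\kappa)-\kappa}+q^{\phi(\kappa_0)}O(v^{3n/4}),
\]
where both sums run over $|\kappa-\kappa_0|\le\sqrt n$. The reflection $\kappa\mapsto2\kappa_0-\kappa$ preserves $\phi$ and reverses parity, so the first sum vanishes. In the second sum the exponent has its vertex at $\kappa_0-\frac13$, so it is maximized at the single integer $\kappa=\frac{2n}3-1$. The maximum is $\phi(\kappa_0)-\frac{2n}3+\frac58$, which exceeds the degree of the error term. Hence for large $n$,
\[
d_+[Z(n)]=Q_{-4/3,\,-3}(n)+1 .
\]
The lemma now follows from \eqref{eq:sat} with $m=n+1$.
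\end{proof}

\subsection{The essential surfaces}

\begin{lemma}\label{lem:Ksurf}
Every finite boundary slope of $K$ is at most $\tau$, and every non-integral one is positive. Every essential surface $S\subset E(K)$ of slope $s$ has $e(S)=-\frac53$.
\end{lemma}

\begin{proof}
Let $S$ be essential with slope $\tau+r$. We may assume that $r\notin\{0,-2,-5\}$. Cut $S$ into essential surfaces $S_1\subset X$ and $S_0\subset E(T_{2,p})$ as in Subsection~\ref{sec:glue}. By Proposition~\ref{prop:FH}, $S_0$ has boundary. So it consists either of cabling annuli, with $\sigma=-2$, or of fibers, with $\sigma=-\tau$.

In both cases $-1<1/\sigma<0$, and Proposition~\ref{prop:FH} leaves three possibilities. The row $\gamma_2$ gives $r=\sigma$. The first family in \eqref{eq:others} gives $r=9\sigma-2$. These are negative integers. The row $\gamma_3$ gives $r=t-2$, where $t=\frac23$ if $\sigma=-2$, and $t=\tau/(2\tau-1)\in(\frac12,\frac23)$ if $\sigma=-\tau$. This proves the first assertion.

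It also shows that $r=-\frac43$ occurs only for $\gamma_3$ with $t=\frac23$ and $S_0$ a union of annuli. Then \eqref{eq:glue} gives $e(S)=-1-\frac23$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:K}, $K$ has period $3$ and one Jones slope, and it satisfies (ii) and (iii). The cabling annulus verifies $SS(m)$ for $T_{2,p}$ and all $m$. Its slope $2p$ is less than $\tau$, so Theorem~\ref{thm:mazur} shows that $K$ satisfies $SS(m)$ at all of its peaks.

For $K$ we have $\max b-\min b=\frac23<s$. So Proposition~\ref{prop:degwrapped}(2) applies to the untwisted double $M(K)$, with $x=2b(3n+1)=-3$. It shows that $M(K)$ has constant coefficients
\[
4a=9s,\qquad 2b=-2-6s-9=-6s-11 .
\]

Let $S\subset E(M(K))$ be any essential surface of slope $r=9s$. Cut it into essential surfaces $S_1\subset X$ and $S_0\subset E(K)$. Since $r>0$, the surface $S_1$ belongs to the row $\gamma_1$, $\gamma_3$ or $\gamma_4$, and its slope $\sigma$ is a boundary slope of $K$. For $\gamma_4$ we would have $\sigma=9s>\tau$. For $\gamma_3$ we would have $t>2$, and so $-1<\sigma<0$. Lemma~\ref{lem:Ksurf} excludes both. Hence $S_1$ belongs to $\gamma_1$, with $\sigma=s$ and $t=3s$. By \eqref{eq:glue} and Lemma~\ref{lem:Ksurf},
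\[
e(S)=-2-6s+3\cdot\big(-\tfrac53\big)=-6s-7\ne2b .
\]
So $M(K)$ does not satisfy $SS(n)$ for any $n$.
\end{proof}

\begin{example}
For $p=3$, the knot $K$ is the $8$--twisted Mazur double of the right-handed trefoil, and $s=\frac{20}3$. The knot $M(K)$ has Jones slope $60$ and $2b=-51$, whereas every essential surface of slope $60$ in its exterior has $e=-47$.
\end{example}

\end{document}
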